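\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,enumitem,microtype}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}{{}_2F_1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{Root sharing and heights for Gegenbauer polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Stieltjes conjectured, and Deng recently proved, that Legendre polynomials of different degrees have no nonzero root in common. We treat the same question for the Gegenbauer polynomials $C_n^\lambda$, uniformly in $\lambda$. Let $\lambda$ run through a number field, omitting the Chebyshev values $0,1$ and the rationals $\leqslant-1/2$. We prove that only finitely many triples $(\lambda,l,n)$ with $l<n$ give polynomials $C_l^\lambda$, $C_n^\lambda$ with a common nonzero root. In particular, Stieltjes's conjecture holds for the zonal harmonics on every sphere of sufficiently large dimension, and it has at most finitely many exceptions on all spheres $S^d$, $d\neq1,3$, taken together.
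\end{abstract}
\maketitle

\section{Introduction}
Stieltjes asked Hermite in 1890 whether two Legendre polynomials can vanish at the same nonzero point \cite{Stieltjes}. Kadets and Mangoubi \cite{KM} showed by $2$-adic interpolation that a nonzero root of $P_l$ is a root of at most $2l$ Legendre polynomials, and Deng \cite{DengRoots} proved that it is a root of $P_l$ alone. The Legendre polynomials are the case $\lambda=1/2$ of the Gegenbauer polynomials, defined by
\begin{equation}\label{eq:gen}
(1-2xt+t^2)^{-\lambda}=\sum_{n\geqslant0}C_n^\lambda(x)t^n.
\end{equation}
For $\lambda=(d-1)/2$ these are the zonal harmonics on $S^d$. The values $\lambda=0,1$, that is $d=1,3$, correspond to Chebyshev polynomials, which share many roots. The natural form of Stieltjes's question in all dimensions is therefore the following.

\begin{conjecture}\label{conj}
If $d\geqslant2$, $d\neq3$ and $\lambda=(d-1)/2$, then no two of the polynomials $C_n^\lambda$ share a nonzero root.
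\end{conjecture}

Call $\lambda\in\C$ \emph{admissible} if it is not $0$, not $1$, and not a rational number $\leqslant-1/2$. Our main result is a finiteness theorem in which the parameter and both degrees vary.

\begin{theorem}\label{thm:main}
Let $K\subset\C$ be a number field. There are only finitely many triples $(\lambda,l,n)$, with $\lambda\in K$ admissible and $l<n$, such that $C_l^\lambda$ and $C_n^\lambda$ share a nonzero root. There is no such triple with $\lambda$ transcendental.
\end{theorem}

The finite set need not be empty: for $\lambda=-7/22$, both $C_2^\lambda$ and $C_8^\lambda$ vanish at $\sqrt{11/15}$. Nor can $K$ be replaced by $\overline\Q$. Indeed, as $\lambda$ goes from $0$ to $1$, the number of roots of $C_n^\lambda$ to the right of the positive root of $C_2^\lambda$ goes from $n/4+O(1)$ to $n/3+O(1)$. So for every large $n$ the two polynomials share a root for some $\lambda\in(0,1)$.

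\subsection{Spectral geometry}
The roots of $C_n^{(d-1)/2}$ give the parallels of $S^d$ on which the $n$th zonal harmonic vanishes; see \cite{BR} for the related problem of curves that are nodal for many eigenfunctions. Taking $K=\Q$ gives the following.

\begin{corollary}\label{cor:spheres}
There is an absolute constant $n_0$ with the following property. If $d\neq1,3$ and $\max(d,n)>n_0$, then coaxial zonal harmonics of degrees $l<n$ on $S^d$ have no common zero off the equator. In particular, Conjecture~\ref{conj} holds for all $d>n_0$.
\end{corollary}

We do not prove Conjecture~\ref{conj} in full. Finitely many triples $(d,l,n)$ remain undecided, and our argument gives no numerical value for $n_0$.

\subsection{Rubel's conjecture}
Rubel \cite[Problem 16]{Rubel} asked whether the Skolem--Mahler--Lech theorem extends to the Taylor coefficients of solutions of linear differential equations with polynomial coefficients. The theorem of \cite{KM} settles the function \eqref{eq:gen} with $\lambda=1/2$. Theorem~\ref{thm:main} covers every admissible complex $\lambda$, with a uniform bound. For $\alpha\neq0$ the cardinality of $\{n: C_n^\lambda(\alpha)=0\}$ is bounded in terms of the field $\Q(\lambda)$ alone, and it is at most $1$ for all but finitely many $\lambda$ in that field.

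\subsection{Arithmetic of classical polynomials}
The strongest earlier results on common roots come from irreducibility. Deng \cite{DengIrr} proved that Legendre polynomials are irreducible over $\Q$, apart from the factor $x$. Nguyen-Dang \cite{ND} proved the same for $C_n^{r+1/2}$, with $r\geqslant0$ an integer, when $r\leqslant1$ or $\lfloor n/2\rfloor\geqslant\max(8r,M_0)$, where $M_0$ is absolute. This gives Conjecture~\ref{conj} for $d=2,4$, and for even $d$ when the degree is large compared with $d$. It leaves out odd $d$, dimensions comparable to or larger than the degree, and irrational $\lambda$. Already $\lambda=2$ is Gutkin's question on common solutions of the equations $\tan\nu\theta=\nu\tan\theta$ \cite{Gutkin}. Irreducibility can fail when $\lambda$ is large: $C_4^{21/2}$ is a multiple of $(1-5x^2)(1-45x^2)$.

\subsection{Description of our approach}
We apply the product formula to the derivative of $C_n^\lambda$ at a shared root. The idea of comparing the real and $p$-adic sizes of this derivative, and of bounding the latter through moments, is due to Deng \cite{DengIrr} and was extended to Jacobi polynomials in \cite{ND}. To make it uniform in $\lambda$ we use the second equation $C_l^\lambda=0$. It bounds the degree and height of the root, and hence the number of primes at which anything is lost. We also work at each place on a disk whose radius depends on $\lambda$. The outcome is the following statement.

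\begin{theorem}\label{thm:height-intro}
In the setting of Theorem~\ref{thm:main}, the Weil height of a shared root is bounded in terms of $K$. If $n$ is large, then $\lambda$ is rational, its denominator is bounded, and $\lambda=O(n)$.
\end{theorem}

For the remaining parameters we estimate the product formula up to an error $o(n)$. Primes comparable to $n$ are handled by a congruence of Dwork's type \cite{Dwork} and the Dwork--Robba bound \cite{DR}; we prove both in the form needed. This gives a contradiction unless $\lambda$ is an integer with $\lambda=o(n)$. In that case, which is close to the Chebyshev case, all main terms vanish. We then use Pad\'e approximants to $X^\nu$ and Jarn\'ik's bound \cite{Jarnik} for lattice points on convex curves.

\subsection{Organization of the paper}
Sections~\ref{sec:geg} and~\ref{sec:heights} collect facts on Gegenbauer polynomials and on heights. In \S\ref{sec:bounded} we prove Theorem~\ref{thm:height-intro} and reduce Theorem~\ref{thm:main} to two propositions, proved in \S\ref{sec:rational} and \S\ref{sec:integer}. Two elementary numerical lemmas are postponed to \S\ref{sec:aux}.

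\section{Gegenbauer polynomials}\label{sec:geg}
\subsection{Hypergeometric form and quadrature}
The standard formulas below are in \cite[Chapter IV]{Szego}. Write $n=2k+\eps$ with $\eps\in\{0,1\}$, and put $b=k+\eps+\lambda$ and $c=\eps+\frac12$. For admissible $\lambda$, the polynomial $C_n^\lambda(x)$ is a nonzero multiple of $x^\eps f(x^2)$, where
\[
f(t)=f_n^\lambda(t)=\hyp(-k,b;c;t)=\sum_{j=0}^kA_jt^j,\qquad A_j=(-1)^j\binom kj\frac{(b)_j}{(c)_j}.
\]
We have
\begin{gather}
t(1-t)f''+\bigl(c-(\eps+\lambda+1)t\bigr)f'+kbf=0,\label{eq:ode}\\
f(t)=(-1)^k\frac{(\lambda+\frac12)_k}{(c)_k}\,\hyp(-k,b;\lambda+\tfrac12;1-t).\label{eq:at1}
\end{gather}
So $0$ and $1$ are not roots of $f$. Let $I$ be the linear functional on polynomials with
\[
I(t^j)=\frac{(c)_j}{(\lambda+\eps+1)_j},\qquad\text{equivalently}\qquad I\bigl((1-t)^j\bigr)=\frac{(\lambda+\frac12)_j}{(\lambda+\eps+1)_j}.
\]
For real $\lambda>-1/2$ it is integration against the normalized weight $t^{c-1}(1-t)^{\lambda-1/2}$ on $(0,1)$. In that case $f$ is the $k$th orthogonal polynomial, and its roots lie in $(0,1)$.

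\begin{lemma}\label{lem:quad}
Let $\lambda$ be admissible, $f(u)=0$, and $Y=u(1-u)f'(u)$. For every polynomial $\phi$ of degree at most $k$,
\[
Y\cdot I\Bigl(\frac{\phi(t)f(t)}{t-u}\Bigr)=N\phi(u),\qquad N=\frac{k!\,(\lambda+\frac12)_k}{(c)_k(\lambda+\eps+1)_{k-1}}.
\]
In particular $Y\neq0$.
\end{lemma}
\begin{proof}
For $\lambda>-1/2$ and $\phi=1$ this is the formula for the Gauss--Jacobi weights; see \cite[\S15.3]{Szego} or \cite[\S2.1]{ND}. Orthogonality gives the case of general $\phi$. The assertion is a congruence modulo $f$ whose coefficients are rational in $\lambda$, without admissible poles. So it holds for all admissible $\lambda$.
\end{proof}

\subsection{A polynomial attached to two degrees}
Put
\[
G_n(y)=\sum_{j\leqslant n/2}\frac{(-1)^jn!}{j!\,(n-2j)!}\,\frac{y^j}{(n+\lambda-j)_j},\qquad
R_l(y)=\sum_{j\geqslant0}\frac{(l+1)_{2j}}{j!}\,\frac{y^j}{(l+\lambda+1)_j}.
\]
With $y=1/(4x^2)$, the monic Gegenbauer polynomial is $\hat C_n=x^nG_n(y)$. It satisfies
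\begin{equation}\label{eq:rec}
\hat C_{j+1}=x\hat C_j-\beta_j\hat C_{j-1},\qquad\beta_j=\frac{j(j+2\lambda-1)}{4(j+\lambda)(j+\lambda-1)}.
\end{equation}
For $l<n$, let $G_{l,n}$ be the sum of the terms of $G_nR_l$ of degree at most $(n-l-1)/2$.

\begin{lemma}\label{lem:gap}
If $\lambda$ is admissible and $f_l^\lambda(u)=f_n^\lambda(u)=0$, then $1/(4u)$ is a root of both $G_l$ and $G_{l,n}$.
\end{lemma}
\begin{proof}
The $l$th function of the second kind is $Q_l=\beta_1\cdots\beta_l\,x^{-l-1}R_l(y)$. It satisfies $Q_l=\hat C_lQ_0-W_l$, where $W_l$ is a polynomial. This is classical for $\lambda>-1/2$, and it extends to admissible $\lambda$ as an identity of formal Laurent series. Hence $\hat C_nQ_l-\hat C_lQ_n=\hat C_lW_n-\hat C_nW_l$. The right side is a polynomial vanishing at $\sqrt u$. Since $\hat C_lQ_n=O(1/x)$, it equals the polynomial part of $\hat C_nQ_l$, which is $\beta_1\cdots\beta_l\,x^{n-l-1}G_{l,n}(y)$.
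\end{proof}

The point of the lemma is that the denominators of $G_l$ involve only the numbers $\lambda+i$ with $0<i<l$, while those of $G_{l,n}$ involve only those with $l<i<n$.

\section{Basic facts on heights}\label{sec:heights}
\subsection{Conventions}
Absolute values $|\cdot|_v$ on a number field $L$ extend the usual ones on $\Q$. \emph{Every sum over places carries the weights $[L_v:\Q_v]/[L:\Q]$.} Thus the places above a given place of $\Q$ have total weight $1$, and for $\gamma\in L^\times$ we have $\sum_v\log|\gamma|_v=0$ and $h(\gamma)=\sum_v\log^+|\gamma|_v$. We use the following standard facts \cite[Chapter 1]{BG}.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\bigl|\log|\gamma|_v\bigr|\leqslant[L:\Q]\,h(\gamma)$ for every $v$.
\item\label{H2} The primes $p$ below the places where $\gamma$ is not a unit satisfy $\sum\log p\leqslant2[L:\Q]\,h(\gamma)$.
\item\label{H3} If $L=\Q(\gamma)$ has degree $d$, then the weighted sum of $\log p$ over the ramified places $v\mid p$ is at most $\frac2d\log|\operatorname{disc}L|\leqslant4d\,h(\gamma)+2\log d$.
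\end{enumerate}
The last inequality is Mahler's bound for the discriminant of a polynomial \cite{Mahler}.

Fix the number field $K$; implied constants may depend on it. For $\lambda\in K$ put
\[
B=h(\lambda)+\log n.
\]

\subsection{Pochhammer symbols}
If $|\gamma+i|_v$, $0\leqslant i<j$, is smallest at $i=i_0$, then $|\gamma+i|_v\geqslant|i-i_0|_v$ for finite $v$, and $|\gamma+i|_v\geqslant|i-i_0|/2$ for infinite $v$. Therefore
\begin{equation}\label{eq:poch}
|(\gamma)_j|_v\geqslant|(j-1)!|_v\min_{0\leqslant i<j}|\gamma+i|_v,
\end{equation}
with an extra factor $4^{-j}$ on the right if $v$ is infinite. Define
\[
\tau_v(\gamma)=\int_{\Z_p}\log|\gamma+s|_v\,ds\quad(v\mid p),\qquad\tau_v(\gamma)=\log(k+|\gamma|_v)\quad(v\mid\infty),
\]
where $ds$ is Haar measure. For $v\mid p$, the function $\tau_v$ is invariant under translation by $\Z_p$, it equals $\log|\gamma|_v$ if $|\gamma|_v>1$, and $\tau_v(\gamma)\geqslant\tau_v(0)=-\frac{\log p}{p-1}$.

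\begin{lemma}\label{lem:tau}
Let $\gamma=i/2$ or $\gamma=\lambda+i/2$, where $i\in\Z$ and $|i|\leqslant2n$. If $j\leqslant2k$ and $(\gamma)_j\neq0$, then
\[
\log|(\gamma)_j|_v=j\tau_v(\gamma)+\begin{cases}O(B),&v\text{ finite},\\O(n+B),&v\text{ infinite}.\end{cases}
\]
\end{lemma}
\begin{proof}
By \ref{H1}, each factor of $(\gamma)_j$ has absolute value at least $e^{-O(B)}$. Let $v\mid p$; we may assume $|\gamma|_v\leqslant1$. For $y>0$, the set $X_y=\{s\in\Z_p:|\gamma+s|_v\leqslant e^{-y}\}$ is empty or a residue class of measure at most $e^{-y}$. We have
\[
-\log|(\gamma)_j|_v=\int_0^\infty\#\bigl(X_y\cap\{0,\dots,j-1\}\bigr)\,dy,\qquad-j\tau_v(\gamma)=\int_0^\infty j\operatorname{meas}(X_y)\,dy.
\]
The integrands differ by at most $1$. Beyond some $y_0=O(B)$, the first vanishes and the second has integral at most $1$. This proves the finite case.

For $v\mid\infty$ the upper bound is clear, and so is the lower bound if $|\gamma|_v\geqslant4k$. Otherwise use \eqref{eq:poch} and $j!\geqslant k^je^{-k}$.
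\end{proof}

\section{Shared roots have bounded height}\label{sec:bounded}
From now on $\lambda\in K$ is admissible, $2\leqslant l<n$, and $f_l^\lambda(u)=f_n^\lambda(u)=0$. We keep the notation $f=f_n^\lambda$ and $Y=u(1-u)f'(u)$, and we put
\[
D=[K(u):K],\qquad H=\sum_{v\nmid\infty}\log^+|4u|_v\leqslant h(u).
\]

\subsection{Consequences of the two equations}
\begin{lemma}\label{lem:two}
\begin{enumerate}[label=(\alph*)]
\item If $v$ is finite and $|\lambda|_v>1$, then $|4u|_v\leqslant|\lambda|_v^{-1}$.
\item The places above $p$ contribute at most $2\lfloor\log_pn\rfloor\log p$ to $DH$. In particular $|u|_v\leqslant1$ if $v\mid p>n$.
\item $D(h(u)+1)\ll n$ and $h(\lambda)\leqslant h(u)+O(\log n)$. In particular $B\ll n$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gap}, the $K$-conjugates of $4u$ are roots of the two monic polynomials reciprocal to $G_l$ and $G_{l,n}$. If $v$ is finite and $|\lambda|_v>1$, then the $j$th coefficient of $G_l$ has absolute value at most $|\lambda|_v^{-j}$. This gives (a).

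Let $v\mid p$ be a place of $K$, and put $\ell=p^{\lfloor\log_pn\rfloor}$. Distinct integers in $(0,n)$ are at $p$-adic distance at least $1/\ell$. So $|\lambda+i|_v\geqslant1/\ell$ holds throughout at least one of the ranges $0<i<l$ and $l<i<n$. The integers
\[
\frac{n!}{j!\,(n-2j)!}=j!\binom{2j}j\binom n{2j},\qquad\frac{(l+1)_{2j}}{j!}=j!\binom{2j}j\binom{l+2j}{2j}
\]
are multiples of $j!$. By \eqref{eq:poch}, one of $G_l$, $G_{l,n}$ has Gauss norm at most $\ell^2$. Gauss's lemma now gives (b), and summing over $p$ gives $DH\ll n$.

If $v\mid\infty$, then $|\lambda+i|_v\geqslant1$ throughout one of the two ranges. By \eqref{eq:poch}, the corresponding polynomial has coefficients $e^{O(n)}$, hence Mahler measure $e^{O(n)}$. Together with $DH\ll n$ and $D\leqslant n$, this gives $D(h(u)+1)\ll n$.

In the same range $|\lambda+i|_v\gg\max(1,|\lambda|_v)/n$. So the $j$th coefficient is at most $\bigl(O(n^3)/\max(1,|\lambda|_v)\bigr)^j$, and therefore $|4u|_v\ll n^3/\max(1,|\lambda|_v)$. With (a), the product formula for $4u$ yields $0\leqslant H-h(\lambda)+O(\log n)$.
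\end{proof}

\subsection{Local lower bounds}
Put
\[
\rho_v=\exp\bigl(\tau_v(\tfrac12)-\tau_v(\lambda)\bigr),\qquad\eta_v=\tau_v(0)-\tau_v(\tfrac12)+\tau_v(\lambda+\tfrac12)-\tau_v(\lambda).
\]
If $v\nmid2\infty$, then $\eta_v=0$ and $\rho_v\leqslant1$, with $\rho_v=1$ when $\lambda\in\Z_p$. If $v\mid2\infty$, then $\eta_v=O(1)$ and $\rho_v\leqslant4$.

\begin{lemma}\label{lem:local}
For every place $v$,
\[
\log|Y|_v\geqslant k\log^+\frac{|u|_v}{\rho_v}+k\eta_v-\begin{cases}O(B),&v\text{ finite},\\O(n),&v\text{ infinite}.\end{cases}
\]
\end{lemma}
\begin{proof}
Let $v$ be finite. Given a disk $|t-t_0|_v\leqslant\rho$, let $\|f\|$ be the Gauss norm of $f$ on it, and let $\|I\|=\max_{j<2k}|I((t-t_0)^j)|_v\,\rho^{-j}$. Since $\|f/(t-u)\|\leqslant\|f\|/\rho$, Lemma~\ref{lem:quad} with $\phi=1$ and with $\phi=(t-t_0)^k$ gives
\begin{equation}\label{eq:disk}
|Y|_v\geqslant\frac{\rho\,|N|_v}{\|f\|\,\|I\|}\max\Bigl(1,\frac{|u-t_0|_v}\rho\Bigr)^k.
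\end{equation}
Take $t_0=0$ and $\rho=\rho_v$. By Lemma~\ref{lem:tau} we have $\|f\|,\|I\|\leqslant e^{O(B)}$ and $\log|N|_v=k\eta_v+O(B)$. Also $\log\rho_v=O(B)$, and the claim follows.

For $v\mid\infty$, argue in the same way with the norm $\sum|a_j|\rho_v^j$ of a polynomial $\sum a_jt^j$. Comparison with the Mahler measure gives $\|f/(t-u)\|\leqslant2^k\|f\|/\rho_v$, and all errors are $e^{O(n)}$.
\end{proof}

\begin{lemma}\label{lem:good}
If $v\mid p>n$ and $|1-u|_v\geqslant1$, then $|Y|_v\geqslant1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:two}, $u$ and $\lambda u$ are integral at $v$, so $1-u$ is a unit. By \eqref{eq:ode}, the polynomial $g(s)=f(u+us)$ satisfies
\[
(1+s)(1-u-us)g''+\bigl(c-(\eps+\lambda+1)u(1+s)\bigr)g'+kbu\,g=0.
\]
This equation has integral coefficients, and the leading one is a unit at $s=0$. Since $g(0)=0$ and $\deg g<p$, every coefficient of $g$ has absolute value at most $|g'(0)|_v=|Y|_v$. But $g(-1)=1$.
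\end{proof}

\subsection{The product formula}
\begin{proof}[Proof of Theorem~\ref{thm:height-intro}]
Let $\mathcal S$ consist of $\infty$, the primes $p\leqslant n$, and the primes below a place with $|1-u|_v<1$. By \ref{H2} and Lemma~\ref{lem:two}(c), $\#\mathcal S\ll n/\log n$. Apply Lemma~\ref{lem:local} above $\mathcal S$ and Lemma~\ref{lem:good} elsewhere. The product formula for $Y$ gives
\begin{equation}\label{eq:Sigma}
\sum_{v\mid\mathcal S}\log^+\frac{|u|_v}{\rho_v}\ll1+\frac B{\log n}\ll1+\frac{h(u)}{\log n}.
\end{equation}
The left side is at least $h(u)-2\log4$. Hence $h(u)=O(1)$ for large $n$, and for the other $n$ this holds by Lemma~\ref{lem:two}(c). Consequently $B\ll\log n$.

Since $\log^+(|u|_v/\rho_v)\geqslant\log(1/\rho_v)-\log^+|1/u|_v$, we also obtain from \eqref{eq:Sigma}
\begin{equation}\label{eq:rho}
\sum_{v\mid\mathcal S}\log(1/\rho_v)\leqslant O(1).
\end{equation}
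The terms with $v\nmid2\infty$ are nonnegative, and the others are at least $-\log4$. The infinite places therefore give $|\lambda|\ll n$.

Suppose that $\lambda\notin\Q$. Let $\Delta$ be the product of the leading coefficient and the discriminant of its primitive minimal polynomial, so that $|\Delta|\leqslant n^{O(1)}$. If $p\nmid2\Delta$ does not split completely in $\Q(\lambda)$, then at some place $v\mid p$ of $K$ the residue of $\lambda$ lies outside $\F_p$. There $\tau_v(\lambda)=0$ and $\log(1/\rho_v)=\log p/(p-1)$. The field $\Q(\lambda)$ is one of finitely many, so by Chebotarev's theorem the sum of $\log p/(p-1)$ over the primes $p\leqslant n$ that do not split completely is $\gg\log n$ for large $n$. The prime divisors of $2\Delta$ account for only $O(\log\log n)$. This contradicts \eqref{eq:rho} when $n$ is large.

So $\lambda\in\Q$ for large $n$. By Lemma~\ref{lem:two}(a), the logarithm of its denominator is at most $h(4u)=O(1)$.
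\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $h(\lambda)\ll n$, so by Northcott's theorem each pair $(l,n)$ occurs for only finitely many $\lambda\in K$. In particular the resultant of $f_l^\lambda$ and $f_n^\lambda$ is a nonzero element of $\Q[\lambda]$. This settles the transcendental case.

If there were infinitely many triples, there would be a sequence of them with $n\to\infty$. By Theorem~\ref{thm:height-intro} we could pass to a subsequence in which
\begin{equation}\label{eq:seq}
\lambda\in\Q,\quad\lambda>-\tfrac12,\quad\lambda\bmod\Z\text{ is constant, with denominator }\delta,\quad\lambda/k\to\mu\in[0,\infty).
\end{equation}
Propositions~\ref{prop:rational} and~\ref{prop:integer} below show that no such sequence exists.
\end{proof}

\section{Rational parameters}\label{sec:rational}
\begin{proposition}\label{prop:rational}
There is no sequence of shared roots satisfying \eqref{eq:seq} with $(\delta,\mu)\neq(1,0)$.
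\end{proposition}

Suppose there is one. We now take $K=\Q$, and we let implied constants depend on the sequence. All conjugates of $u$ lie in $(0,1)$. Let $\bar u$ and $\bar w$ be the geometric means of the conjugates of $u$ and of $1-u$. Then $\bar u+\bar w\leqslant1$, and $\bar u,\bar w\gg1$ because $h(u)=O(1)$.

Fix $C$ so large that no prime $p>C\sqrt n$ divides $2\delta$, and no nonzero number $j/2$ or $\lambda+j/2$ with $j\in\Z$, $|j|\leqslant4n$, is divisible by the square of such a prime.

\subsection{The real places}
Let $y(x)=x^\eps f(x^2)$. The function $\varphi(\theta)=(\sin\theta)^\lambda y(\cos\theta)$ satisfies
\begin{equation}\label{eq:liouville}
\varphi''+Q\varphi=0,\qquad Q=(n+\lambda)^2-\frac{\lambda(\lambda-1)}{\sin^2\theta}.
\end{equation}

\begin{lemma}\label{lem:real}
We have $\sum_{v\mid\infty}\log|Y|_v\geqslant\frac\lambda2\log(1/\bar w)-O(\log n)$. If $\lambda>1$, then every conjugate of $u$ is less than $1-\lambda(\lambda-1)/(n+\lambda)^2$.
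\end{lemma}
\begin{proof}
At a root $x=\cos\theta_0=\sqrt u$ we have $Y=\frac12x^{1-\eps}(1-u)y'(x)$. As $\bar u,\bar w\gg1$, it is enough to estimate $y'(x)$.

Let $\lambda>1$. Then $Q$ increases on $(0,\pi/2]$, and $\varphi(0)=\varphi(\theta_0)=0$. So
\[
\int_0^{\theta_0}\varphi'^2=\int_0^{\theta_0}Q\varphi^2\leqslant Q(\theta_0)\int_0^{\theta_0}\varphi^2,
\]
and Wirtinger's inequality gives $Q(\theta_0)\geqslant4$. This proves the second claim. The function $\varphi^2+\varphi'^2/Q$ decreases on $[\theta_0,\pi/2]$, and it is $\gg n^{-2}$ at $\pi/2$. Hence $|\varphi'(\theta_0)|\gg1/n$, which gives $|y'(x)|\gg n^{-1}(1-u)^{-\lambda/2}$.

Let $\lambda\leqslant1$. Sonin's function $y^2+(1-x^2)y'^2/(n(n+2\lambda))$ has derivative $4\lambda xy'^2/(n(n+2\lambda))$, so it is monotone on $[0,1]$. It is at least $n^{-O(1)}$ at $0$, and also at $1$ by \eqref{eq:at1}. Hence $|y'(x)|\geqslant n^{-O(1)}$.
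\end{proof}

\subsection{The degree of a shared root}
\begin{lemma}\label{lem:degree}
$D=o(k)$.
\end{lemma}
\begin{proof}
Let $p>C\sqrt n$, and let $r$ be the least positive residue of $n+\lambda$ modulo $p$. The $j$th coefficient of $G_n$ has valuation
\[
\bigl(\lfloor n/p\rfloor-\lfloor(n-2j)/p\rfloor-\lfloor j/p\rfloor\bigr)-\#\{1\leqslant i\leqslant j:i\equiv r\bmod p\}.
\]
This is periodic in $j$ with period $p$. For $0\leqslant j<p$ the bracket is nonnegative and nondecreasing. So the valuation is at least $-1$, and if this value occurs, it first occurs at $j=r$. By the Newton polygon, every root of $G_n$ of positive valuation has valuation $1/r$. The same applies to $G_l$.

Thus a prime contributing to $H$ is at most $C\sqrt n$ or divides $n-l$. By Lemma~\ref{lem:two}(b), $DH\ll\sqrt n$.

Suppose that $D\gg k$ along a subsequence, so that $H\to0$. Let $z_1,\dots,z_D$ be the conjugates of $4u$. By Lemma~\ref{lem:real} they lie in an interval of length $4(1-a)+o(1)$, where $a=\mu^2/(2+\mu)^2$. The transfinite diameter of an interval is a quarter of its length, so the geometric mean of the $|z_i-z_j|$ is at most $1-a+o(1)$. Above $p\mid\delta$ we have $|z_i-z_j|_v\leqslant|\delta|_p$ by Lemma~\ref{lem:two}(a). At the other finite places, $|z_i-z_j|_v\leqslant\max(1,|z_i|_v)\max(1,|z_j|_v)$. The product formula for $\prod_{i\neq j}(z_i-z_j)$ gives
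\[
0\leqslant\log(1-a)-\log\delta+2H+o(1).
\]
This forces $(\delta,\mu)=(1,0)$, which was excluded.
\end{proof}

\subsection{Estimates with a logarithmic error}
For finite $v$ define
\[
\gamma_v=\begin{cases}
\log^+(|u|_v/\rho_v),&v\nmid2,\\
\log^+|4u|_v,&v\mid2,\ \delta\text{ odd},\\
\log\max(\frac14,|1-u|_v),&v\mid2,\ \delta\equiv2\bmod4,\\
-\frac32\log2,&v\mid2,\ 4\mid\delta.
\end{cases}
\]
For odd $p$ and $v\mid p$, we have $\rho_v=1$ if $p\nmid\delta$, and $1/\rho_v=|\lambda|_p\,p^{1/(p-1)}\geqslant3\sqrt3$ if $p\mid\delta$. Put $\Gamma_0=\sum_{v\nmid\infty}\gamma_v$. After passing to a subsequence, we may define
\[
\Gamma=\lim\Bigl(\Gamma_0+\frac\mu2\log\frac1{\bar w}\Bigr).
\]

\begin{lemma}\label{lem:Gamma}
For all finite $v$ we have $\log|Y|_v\geqslant k\gamma_v-O(\log n)$. Moreover,
\[
\Gamma\geqslant\Gamma_*(\delta,\mu):=\begin{cases}
\frac12\min(\mu,6)\log\frac43,&\delta=1,\\
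\bigl(1+\frac12\min(\mu,1)\bigr)\log\frac54,&\delta=2,\\
\log\frac{1+3\sqrt3}4,&\delta\geqslant3,\ 4\nmid\delta,\\
0,&4\mid\delta.
\end{cases}
\]
\end{lemma}
\begin{proof}
In the first two cases of the definition of $\gamma_v$, the bound is Lemma~\ref{lem:local}; in the second case $\rho_v=4$ and $\eta_v=0$.

In the third case, use \eqref{eq:disk} with $t_0=1$ and $\rho=1/4$. By \eqref{eq:at1} and Lemma~\ref{lem:tau}, we have $\|f\|\leqslant4^{-k}n^{O(1)}$, $\|I\|\leqslant n^{O(1)}$ and $|N|_v\geqslant16^{-k}n^{-O(1)}$, as required.

In the fourth case, put $Z=(2\lambda t-1)/\sqrt2$ and use \eqref{eq:disk} for the disk $|Z|_v\leqslant1$. By \eqref{eq:rec}, $2\lambda\beta_i$ is $i$ times a $2$-adic unit. The orthogonal polynomials for $I$, made monic in $Z$, satisfy a three-term recurrence with the coefficients
\[
\bigl(2\lambda(\beta_i+\beta_{i+1})-1\bigr)/\sqrt2\quad\text{and}\quad2\lambda^2\beta_i\beta_{i-1}\qquad(i\equiv\eps\bmod2),
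\]
which are integral. So these polynomials and the moments $I(Z^j)$ are integral. Thus $\|I\|\leqslant1$, and all roots of $f$ lie in the disk. Since $|A_k|_v=|2\lambda|_v^k$, we get $\|f\|=2^{-k/2}$. Finally $|N|_v\geqslant4^{-k}n^{-O(1)}$, and the bound follows. We also see that $|u|_v\leqslant1/2$ and $|1-u|_v=1$ in this case.

For the second claim, we compare $\gamma_v$ with $\log|u|_v$ and $\log|1-u|_v$. The sums of these over the finite places are $\log(1/\bar u)$ and $\log(1/\bar w)$. Let $\kappa$ be the product of the numbers $1/\rho_p$ over the odd primes $p\mid\delta$. We obtain
\[
e^{\Gamma_0}\geqslant\max\Bigl(1,\frac\kappa{4\bar u},\frac1{4\bar w}\Bigr),\qquad
e^{\Gamma_0}\geqslant\max\Bigl(\frac\kappa{4\bar u},\frac1{\bar w}\Bigr),\qquad
e^{\Gamma_0}\geqslant2^{-3/2}\max\Bigl(\frac2{\bar u},\frac1{\bar w}\Bigr)
\]
for $\delta$ odd, $\delta\equiv2\bmod4$ and $4\mid\delta$ respectively. Since $\bar u+\bar w\leqslant1$, this proves the claim for $\delta\geqslant3$.

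For $\delta=1$, put $s=\min(\mu,6)/6$. Then $\Gamma_0+\frac\mu2\log(1/\bar w)\geqslant-s\log(4\bar u\bar w^3)$, and $4\bar u\bar w^3\leqslant(3/4)^3$. For $\delta=2$, put $s=(1+\frac12\min(\mu,1))/5$ and average the two bounds for $\Gamma_0$ with weights $s$ and $1-s$. This gives $\Gamma_0+\frac\mu2\log(1/\bar w)\geqslant-s\log(4\bar u\bar w^4)$, and $4\bar u\bar w^4\leqslant(4/5)^5$.
\end{proof}

\subsection{Large primes}
Let $p>C\sqrt n$. For $\gamma\in\Z_p$ write $\gamma+r(\gamma)=p\gamma'$, with an integer $0\leqslant r(\gamma)<p$ and $\gamma'\in\Z_p$. Put $k_1=\lfloor k/p\rfloor$. Then $(-k)'=-k_1$, $c'=\frac12$, and $b'=k_1+\lambda_1$ with $\lambda_1\in\frac1\delta\Z$ and $\lambda_1>-\frac12$.

For $0\leqslant j\leqslant\min(k,p-1)$, let $e_1,e_2,e_3\in\{0,1\}$ be the indicators of $j>r(-k)$, $j>r(b)$, $j>r(c)$, and set
\[
\Phi_j(t)=\hyp(-k_1+e_1,b'+e_2;\tfrac12+e_3;t)\in\Z_p[t].
\]
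The quotient $(\gamma)_{pi+j}/(\gamma)_j$ equals $(-p)^i(\gamma'+e)_i$ times a unit congruent to $1$, where $e$ is the indicator of $j>r(\gamma)$. Applying this to $\gamma=-k,b,c,1$, we obtain Dwork's congruence in the form
\begin{equation}\label{eq:dwork}
\sum_iA_{pi+j}t^i\equiv A_j\Phi_j(t)\pmod{pA_j},\qquad|A_j|_p=p^{e_3-e_1-e_2}.
\end{equation}
Define
\[
\chi_p=\begin{cases}
1,&\text{if }r(c)<\min(r(-k),r(b))\text{ and }\hyp(-k_1,b';\frac32;u)\neq0,\\
-1,&\text{if }r(c)\geqslant\max(r(-k),r(b))\text{ and }\hyp(-k_1,b';\frac12;u)=0,\\
0,&\text{otherwise}.
\end{cases}
\]

\begin{lemma}\label{lem:large}
Let $v\mid p>C\sqrt n$ and $|u|_v=|1-u|_v=1$. Then $|Y|_v\geqslant1/p$. If moreover each $\Phi_j(u)$ is either zero or a unit at $v$, then $|Y|_v\geqslant p^{\chi_p}$.
\end{lemma}
\begin{proof}
Here $\|\cdot\|$ is the Gauss norm on $\Q_p(t)$. Note that $\|f\|\geqslant1$ and $|Y|_v=|f'(u)|_v$. We first show that
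\begin{equation}\label{eq:DR}
|f'(u)|_v\geqslant\|f\|/p.
\end{equation}
Let $\sum_jV_j(t)s^j$ be the formal solution of \eqref{eq:ode} at the point $t+s$ with $V_0=0$ and $V_1=1$. The $V_j$ have poles only at $0$ and $1$. By reduction of order, this solution is $g\int_0^s\omega g^{-2}$, where
\[
g(s)=\frac{f(t+s)}{f(t)},\qquad\omega(s)=\Bigl(1+\frac st\Bigr)^{-c}\Bigl(1-\frac s{1-t}\Bigr)^{-\lambda-1/2}.
\]
Both series have constant term $1$ and coefficients of norm at most $1$. So $|V_j(u)|_v\leqslant\|V_j\|\leqslant p$ for $j<p^2$. Since $f(u+s)=f'(u)\sum V_j(u)s^j$ has degree $k<p^2$, we get \eqref{eq:DR}.

Suppose that $|f'(u)|_v<\|f\|$. Then $u$ is a multiple root modulo $v$ of the primitive multiple of $f$. By \eqref{eq:ode} its multiplicity is at least $p$, so the reduction is divisible by $t^p-u^p$. By \eqref{eq:dwork}, $\Phi_j(u)$ is then a nonunit, hence zero, for every $j$ with $|A_j|_p=\|f\|$.

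Now put $j=r(c)+1$. If $r(c)<\min(r(-k),r(b))$, then $\|f\|=|A_j|_p=p$ and $\Phi_j=\hyp(-k_1,b';\frac32;t)$, and the claim follows. Otherwise $\|f\|=|A_0|_p=1$, and $|Y|_v=1$ unless $u$ is a root of
\[
\Phi_0=\hyp(-k_1,b';\tfrac12;t)=f^{\lambda_1}_{2k_1}.
\]
It remains to treat the case where $k_1\geqslant1$ and exactly one of $r(-k)$, $r(b)$ exceeds $r(c)$. Then $|A_j|_p=1$ and $\Phi_j=f^{\lambda_1}_{2k_1\pm1}$. Consecutive orthogonal polynomials have no common root, so $|Y|_v=1$.
\end{proof}

\subsection{Summation over the primes}
\begin{proof}[Proof of Proposition~\ref{prop:rational}]
Fix a large $J$. For $p>k/J$, the polynomials $\Phi_j$ belong to a finite list that does not depend on $n$. Let $\mathcal T$ consist of the primes $p\leqslant C\sqrt n$ and the primes below a place where $u$, $1-u$, or a nonzero value $\Phi(u)$ from this list is not a unit. By \ref{H2} and Lemma~\ref{lem:degree}, we have $\sum_{p\in\mathcal T}\log p=o(k)$ and $\#\mathcal T=o(k/\log k)$. Outside $\mathcal T$ we have $\gamma_v=0$.

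Use Lemma~\ref{lem:real} at infinity, Lemma~\ref{lem:Gamma} above $\mathcal T$, and Lemma~\ref{lem:large} elsewhere. The product formula for $Y$ gives
\begin{equation}\label{eq:master}
\Gamma+\liminf\frac1k\sum_{p>k/J}\chi_p\log p\leqslant\frac1J.
\end{equation}
Put $S=1+\mu$ and $\xi=p/k$, and let $\vartheta$ be the class of $b'$ modulo $\Z$. Then $p\vartheta\equiv\lambda\bmod\Z$. By the prime number theorem in progressions, $\vartheta$ is equidistributed among the classes of exact denominator $\delta$ as $\xi$ runs over any interval. Away from finitely many values of $\xi$,
\[
r(-k)/p=\{1/\xi\},\qquad r(c)/p=\tfrac12+o(1),\qquad r(b)/p=\{\vartheta-S/\xi\}+o(1).
\]
Let $\mathcal E_\vartheta=\{\xi\in(\frac23,2):\{\vartheta-S/\xi\}>\frac12\}$, and let $E(\delta,S)$ be the mean of its length over $\vartheta$.

In the limit, $\chi_p=1$ for $\xi\in\mathcal E_\vartheta\cap(1,2)$, since there $k_1=0$. On the other hand, $\chi_p=-1$ requires $\xi\notin\mathcal E_\vartheta$ and $\xi\in\{\xi<1:\{1/\xi\}<\frac12\}$. This last set contains $(\frac23,1)$ and has measure $\sum_{j\geqslant1}\frac1{j(2j+1)}=2-2\log2$. Letting $J\to\infty$ in \eqref{eq:master}, we get
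\[
\Gamma_*(\delta,\mu)+E(\delta,S)\leqslant2-2\log2<0.62.
\]
By Lemma~\ref{lem:aux1}, this is possible only if $\delta=1$ and $\mu<1/2$.

So let $\delta=1$ and $0<\mu<1/2$. Write $u=\cos^2\theta$, and let $M\in\{3,4,\dots,\infty\}$ be the multiplicative order of $e^{2\mathrm i\theta}$. For $i\geqslant2$ consider the interval
\[
\mathcal I_i=\{\xi>0:i-1<2/\xi<i<2S/\xi<i+1\}.
\]
For $\xi\in\mathcal I_i$, the residue $r(c)$ is below both other residues if $i$ is even, and above both if $i$ is odd. In both cases the polynomial in the definition of $\chi_p$ is $f^1_{i-1}$. It vanishes at $u$ exactly when $\sin i\theta=0$, that is, when $M\mid i$. So $\chi_p=\mathbf 1_{2\mid i}-\mathbf 1_{M\mid i}$ on $\mathcal I_i$.

Outside these intervals, $\chi_p=-1$ requires $1/\xi\in(j,j+\frac12)$ and $S/\xi>j+\frac32$ for some integer $j$, and hence $\xi<\mu$. By Lemma~\ref{lem:aux2}, the lengths $|\mathcal I_i|$ are nonincreasing and eventually zero. For large $J$, the lower limit in \eqref{eq:master} is therefore at least
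\[
\sum_{j\geqslant1}\bigl(|\mathcal I_{2j}|-|\mathcal I_{3j}|\bigr)-\operatorname{meas}\{0<\xi<\mu:\{1/\xi\}<\tfrac12\}\geqslant\frac\mu2-\frac{5\mu}8,
\]
again by Lemma~\ref{lem:aux2}. Since $\Gamma\geqslant\frac\mu2\log\frac43>0.14\mu$, this contradicts \eqref{eq:master} for large $J$.
\end{proof}

\section{Small integer parameters}\label{sec:integer}
\begin{proposition}\label{prop:integer}
There is no sequence of shared roots satisfying \eqref{eq:seq} with $(\delta,\mu)=(1,0)$.
\end{proposition}

Suppose there is one. Write $\lambda=m+1$ with $m\geqslant1$, and put $\nu=n+\lambda$ and $\sigma=\nu/m$, so that $\sigma\to\infty$. Write $u=\cos^2\theta$ with $0<\theta<\pi/2$, and put $q=e^{2\mathrm i\theta}$. Then $q$ has degree $2D$, and all its conjugates lie on the unit circle. Let $M\in\{3,4,\dots,\infty\}$ be its multiplicative order.

\subsection{The phase function}
\begin{lemma}\label{lem:phase}
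We have $D\ll\nu^{2/3}$. If $M<\infty$, then $\nu\ll m^2$.
\end{lemma}
\begin{proof}
Put $s=1/\sin^2\theta$ and
\[
\Omega_\nu=\sum_{j=0}^m\frac{(\frac12)_j}{j!}\,s^j\prod_{i=1}^j\frac{m(m+1)-i(i-1)}{\nu^2-i^2}.
\]
All coefficients are positive. Using $(s^j)''=2j(2j+1)s^{j+1}-4j^2s^j$, where primes denote derivatives in $\theta$, one checks that $\Omega=\Omega_\nu$ satisfies $\Omega'''+4Q\Omega'+2Q'\Omega=0$, with $Q$ as in \eqref{eq:liouville}. So $Q\Omega^2+\frac12\Omega\Omega''-\frac14\Omega'^2$ is constant. It is a polynomial in $s$ with constant term $\nu^2$, so it equals $\nu^2$. It follows that the real solutions of \eqref{eq:liouville} are the multiples of
\[
\sqrt{\Omega_\nu}\,\sin(\Theta_\nu+\text{const}),\qquad\Theta_\nu(\theta)=\int_0^\theta\frac\nu{\Omega_\nu}.
\]
Since $\varphi$ is bounded at $0$ and $\Omega_\nu$ is not, $\varphi$ is a multiple of $\sqrt{\Omega_\nu}\sin\Theta_\nu$. Its zeros are thus the points where $\Theta_\nu\in\pi\Z$. Symmetry about $\pi/2$ gives $\Theta_\nu(\pi/2)\in\frac\pi2\Z$.

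Let $\nu_0=l+\lambda<\nu$. The ratio of the $j$th coefficients of $\Omega_{\nu_0}$ and $\Omega_\nu$ increases strictly with $j$, so $\Omega_{\nu_0}/\Omega_\nu$ increases strictly with $s$. Hence the arc $\frac1\pi(\Theta_{\nu_0},\Theta_\nu)$, $0<\theta<\pi/2$, has strictly monotone slope, and it lies in a square of side $\nu$. By Jarn\'ik's theorem \cite{Jarnik}, such an arc contains $O(\nu^{2/3})$ lattice points. Each conjugate of $u$ gives one.

Let $M<\infty$. Replacing $q$ by a conjugate, we may assume that $\theta\in\frac\pi M\Z$ and $0<\frac\pi2-\theta\leqslant\min(\frac{2\pi}M,\frac\pi3)$. Then $\int_\theta^{\pi/2}\nu(1-1/\Omega_\nu)$ is a positive element of $\frac\pi{2M}\Z$. On this interval $s\leqslant4$, so $\Omega_\nu-1\ll m^2/\nu^2$. Therefore $1/M\ll m^2/(M\nu)$.
\end{proof}

\subsection{Pad\'e approximants}
Put
\[
P(X)=\sum_{j=0}^m(-1)^j\binom{\nu-j-1}{m-j}\binom{\nu+m}jX^j,\qquad P^*(X)=X^mP(1/X).
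\]
The absolute values of the coefficients of $P$ have sum at most $2^m(\nu+m)^m/m!\leqslant(4e\sigma)^m$.

\begin{lemma}\label{lem:pade}
We have $P(q)=q^\nu P^*(q)\neq0$. If $p>m$ is prime, $|r|\leqslant m$ and $p^a\mid\nu-r$, then $P\equiv X^rP^*\pmod{p^a}$.
\end{lemma}
\begin{proof}
Let $T=P-X^\nu P^*$. Up to a constant factor, $T$ is the divided difference of $s\mapsto X^s$ at the $2m+2$ nodes $0,\dots,m,\nu,\dots,\nu+m$. So it vanishes to order $2m+1$ at $X=1$, and up to scaling it is the only combination of these monomials that does.

By \eqref{eq:gen}, $e^{\mathrm in\theta}C_n^\lambda(\cos\theta)$ is the value at $X=q$ of $\sum_{j=0}^n\binom{m+j}m\binom{m+n-j}mX^j$. The $j$th coefficient here agrees with a polynomial of degree $2m$ in $j$ for $-m\leqslant j\leqslant n+m$. So the product of this sum with $(1-X)^{2m+1}$ involves only the monomials of $T$, and it is a multiple of $T$. Thus $T(q)=0$.

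Next, $TP'-T'P=X^{\nu-1}\bigl(\nu PP^*+X(PP^{*\prime}-P'P^*)\bigr)$. The bracket has degree at most $2m$, is divisible by $(1-X)^{2m}$, and is nonzero at $0$. So its only root is $1$, and $P$ and $P^*$ cannot both vanish at $q$.

The vanishing of $T$ at $X=1$ is expressed by polynomial identities in $\nu$, so it persists at $\nu=r$. There $T$ has at most $2m+1$ monomials, so it is zero. The congruence follows, because the coefficients of $P$ are polynomials in $\nu$ with $p$-integral coefficients.
\end{proof}

\subsection{The product formula}
\begin{proof}[Proof of Proposition~\ref{prop:integer}]
Taking heights in $q^\nu=P(q)/P^*(q)$ gives $\nu h(q)\leqslant mh(q)+m\log(4e\sigma)$. So
\begin{equation}\label{eq:hq}
\nu h(q)\ll m\log\sigma.
\end{equation}
If $M=\infty$, then $q$ is not an algebraic integer by Kronecker's theorem, so $h(q)\gg1/D\gg\nu^{-2/3}$. By \eqref{eq:hq} in this case, and by Lemma~\ref{lem:phase} if $M<\infty$, we have $\nu\leqslant m^4$ for large $n$.

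Let $\mathcal R=\{r\in\Z:|r|\leqslant m,\ q^{\nu-r}\neq1\}$. Then
\[
\#\mathcal R=(2m+1)(1-1/M)+O(1)\geqslant\tfrac43m-O(1).
\]
Let $\mathcal P$ be the set of primes $p>2m$ that divide $\prod_{r\in\mathcal R}(\nu-r)$, and let $a_p$ be their exponents. Each of them divides just one factor. We have $a_p\leqslant4$ and $\#\mathcal P\ll m$.

For any prime power $p^j$, the number of $r\in\mathcal R$ with $p^j\mid\nu-r$ is at most $\#\mathcal R/p^j+O(1)$, with an additional $O(m/(Mp^j))$ when $M$ is finite and $p\mid M$. As $\log\nu\ll\log m$, the primes $p\leqslant2m$ contribute at most $\#\mathcal R\log m+O(m)$ to the logarithm of the product. Hence
\begin{equation}\label{eq:mass}
\sum_{p\in\mathcal P}a_p\log p\geqslant\tfrac43m\log\sigma-O(m).
\end{equation}

Let $v$ be a place of $\Q(q)$ above $p\in\mathcal P$, and let $r\in\mathcal R$ be such that $p\mid\nu-r$. Call $v$ \emph{good} if $q$ and $q^{\nu-r}-1$ are units at $v$. By Lemma~\ref{lem:pade} we have $P^*(q)(q^\nu-q^r)=P(q)-q^rP^*(q)$, so $|P^*(q)|_v\leqslant p^{-a_p}$ at a good place. We claim that the weighted sum of $\log p$ over the other places above $\mathcal P$ is $o(m\log\sigma)$.
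\begin{itemize}
\item The ramified places contribute $O(Dh(q)+\log\nu)$ by \ref{H3}. This is $o(m\log\sigma)$, by \eqref{eq:hq} and because $D=o(\nu)$.
\item The unramified places with $|q|_v\neq1$ contribute at most $2h(q)$.
\item At the remaining places $|q^j-1|_v\leqslant1/p$, where $j=(\nu-r)/p$, and $q^j\neq1$. For a given $p$, they contribute at most $h(q^j-1)\leqslant jh(q)+\log2$. By \eqref{eq:hq}, the total is $\ll m+m\log\sigma\sum_{p\in\mathcal P}1/p$. The last sum is $o(1)$: the primes up to $m\log m$ give $o(1)$ by Mertens's theorem, and the others give $O(1/\log m)$.
\end{itemize}
This proves the claim. By \eqref{eq:mass} and the product formula,
\[
0=\sum_v\log|P^*(q)|_v\leqslant m\log(4e\sigma)+mh(q)-\bigl(\tfrac43-o(1)\bigr)m\log\sigma.
\]
The right side is negative for large $n$, a contradiction.
\end{proof}

\section{Auxiliary numerical inequalities}\label{sec:aux}
We keep the notation of \S\ref{sec:rational}; in particular $S=1+\mu\geqslant1$.

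\begin{lemma}\label{lem:aux1}
$\Gamma_*(\delta,\mu)+E(\delta,S)>0.62$, unless $\delta=1$ and $\mu<1/2$.
\end{lemma}
\begin{proof}
We first show that $E\geqslant0.3$ in all cases. Put $y=1/\xi\in(\frac12,\frac32)$, so that length becomes $dy/y^2$. Let $a$ be the largest odd multiple of $1/(2S)$ not exceeding $\frac12$; then $\frac16<a\leqslant\frac12$. For almost every $y$, exactly one of $y$ and $y+a$ satisfies $\{\vartheta-Sy\}>\frac12$. Hence
\[
E\geqslant\int_{1/2+a}^{1/2+2a}\frac{dy}{y^2}=\Bigl(\frac1{4a}+\frac32+2a\Bigr)^{-1}\geqslant0.3.
\]
This settles $\delta\geqslant3$ with $4\nmid\delta$, where $\Gamma_*>0.43$. If $4\mid\delta$, then $\vartheta\mapsto\vartheta+\frac12$ permutes the classes of exact denominator $\delta$, so $E=2/3$.

The set $\mathcal E_\vartheta$ is the intersection of $(\frac23,2)$ with
\[
\bigcup_{j\geqslant1}\Bigl(\frac Sj,\frac{2S}{2j-1}\Bigr)\quad\text{if }\delta=2,\qquad\qquad\bigcup_{j\geqslant1}\Bigl(\frac{2S}{2j+1},\frac Sj\Bigr)\quad\text{if }\delta=1.
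\]
Keeping at most two of these intervals, or using $E\geqslant0.3$, we get the following lower bounds.
\[
\begin{array}{c|c|c|c|c}
\delta&S&E&\Gamma_*&\text{sum}\\\hline
2&[1,3/2]&1/2&0.223&0.72\\
2&[3/2,2]&2-S+S/6&0.111(S+1)&0.66\\
2&[2,\infty)&0.3&0.334&0.63\\
1&[3/2,2]&1/2+1/12&0.071&0.65\\
1&[2,8/3]&2-2S/3+S/10&0.143&0.63\\
1&[8/3,4]&S/10+S/21&0.239&0.63\\
1&[4,\infty)&0.3&0.431&0.73
\end{array}
\]
Every entry of the last column exceeds $0.62$.
\end{proof}

\begin{lemma}\label{lem:aux2}
Let $0<\mu\leqslant1/2$. The lengths $|\mathcal I_i|$ are nonincreasing and eventually zero, and
\[
\sum_{j\geqslant1}\bigl(|\mathcal I_{2j}|-|\mathcal I_{3j}|\bigr)\geqslant\frac\mu2,\qquad\operatorname{meas}\{0<\xi<\mu:\{1/\xi\}<\tfrac12\}\leqslant\frac{5\mu}8.
\]
\end{lemma}
\begin{proof}
The interval $\mathcal I_i$ is the intersection of $(\frac2i,\frac2{i-1})$ and $(\frac{2S}{i+1},\frac{2S}i)$. So
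\[
|\mathcal I_i|=\max\Bigl(0,\min\Bigl(\frac2{i(i-1)},\frac{2\mu}i,\frac{2S}{i(i+1)},\frac{4-2\mu(i-1)}{i^2-1}\Bigr)\Bigr),
\]
which gives the first assertion. It now suffices to bound the terms $j=1,2$ of the sum. We have $|\mathcal I_2|=\mu$, and the other lengths satisfy the following bounds.
\[
\begin{array}{c|c|c|c}
\mu&|\mathcal I_3|\leqslant&|\mathcal I_4|\geqslant&|\mathcal I_6|\leqslant\\\hline
(0,1/4]&2\mu/3&\mu/2&\mu/3\\
{}[1/4,1/3]&2\mu/3&1/8&3/70\\
{}[1/3,1/2]&(1+\mu)/6&(4-6\mu)/15&2/105
\end{array}
\]
In each row, $|\mathcal I_2|-|\mathcal I_3|+|\mathcal I_4|-|\mathcal I_6|\geqslant\mu/2$.

Finally, the indicator of $\{y\}<\frac12$ equals $\frac12+\psi'(y)$, where $\psi(y)=\frac12\operatorname{dist}(y,\Z)\in[0,\frac14]$. Integrating by parts, the measure in question is
\[
\int_{1/\mu}^\infty\bigl(\tfrac12+\psi'(y)\bigr)\frac{dy}{y^2}\leqslant\frac\mu2+\frac{\mu^2}4\leqslant\frac{5\mu}8.\qedhere
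\]
\end{proof}

\end{document}
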